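# Smooth Siegel discs from the irrationality of $\sqrt2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $e^{2\pi i\alpha}f$ has a Siegel disc with $C^\infty$ boundary for a dense set of $\alpha$, whenever $f(z)=z+O(z^2)$ is meromorphic in $\mathbb C$ and is not a Möbius map. This contains Geyer's theorem on functions with one non-zero singular value. The proof consists of one power series estimate for the rotation numbers $(p+\sqrt2)/q$, followed by Baire's theorem.

## 1. Introduction

Let $f(z)=z+O(z^2)$ be meromorphic in $\mathbb C$, and put
$$\lambda_\alpha=e^{2\pi i\alpha},\qquad f_\alpha=\lambda_\alpha f .$$
For irrational $\alpha$, the *Siegel disc* of $f_\alpha$, if it exists, is the largest domain around $0$ on which $f_\alpha$ is conformally conjugate to a rotation of a round disc.

**Theorem.** *Suppose that $f$ is not a Möbius map. Then, for a dense set of $\alpha\in\mathbb R$, the map $f_\alpha$ has a Siegel disc bounded by a $C^\infty$ Jordan curve in $\mathbb C$.*

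Geyer [G, Theorem 1.1] proved this when $f$ has exactly one non-zero critical or asymptotic value. A Möbius map has no singular values, so his theorem is a special case (see also Remark 2).

### Known proofs

Pérez-Marco constructed the first smooth Siegel discs and announced their existence in the quadratic family; see [ABC1] for the history. Buff and Chéritat [BC] gave a proof for that family, and Avila [A] simplified it; see also [ABC1]. Their strategy is to decrease the conformal radius of the disc repeatedly, while hardly changing the linearizing map. The hard step is to show that a Siegel disc survives, with almost the same radius, at suitable nearby rotation numbers. The existing proofs handle this step as follows.

* The papers [BC, A, ABC1] use Yoccoz's renormalization [Y] or Risler's theorem [R], together with the optimality of the Brjuno condition.

* Geyer [G] gave the simplest proof I know of. He uses the singular value to construct Yoccoz's harmonic function on the disc of attracting multipliers. He then quotes Yoccoz's theorem that its radial limit at *every* boundary point is the logarithm of the conformal radius. That theorem is proved in [Y] for quadratic polynomials, using the ergodic theorem, and [G] states that the proof carries over. Fatou's theorem and a comparison with Poisson integrals then give an intermediate value property. A nested induction in a Banach space of smooth functions finishes the proof.

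* Avila, Buff and Chéritat [ABC2] treat all non-degenerate Lipschitz families by sector renormalization. Their result is the most general one, and it implies the Theorem.

### What is new

The contribution of this note is the proof. Its key observation concerns the numbers
$$\beta=\frac{p+\sqrt2}{q}.$$
A rotation by such a $\beta$ stays linearizable under nonlinear perturbations of size $\varepsilon/q$, with a loss of radius of order $\varepsilon$ (Lemma 2). Every irrational $\alpha$ lies within $\varepsilon/q$ of such a $\beta$, because the multiples of $\alpha$ are dense modulo $1$. These two facts settle the hard step in a few lines (Lemma 3). In addition, Baire's theorem on a compact subset of $\mathbb R$ replaces the nested induction.

Beyond elementary complex analysis, the only facts used without proof are:

* the compactness of the class of normalized univalent functions;
* the density of the orbits of an irrational rotation;
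* Baire's theorem.

No linearization theorem is quoted, not even Siegel's. The proof uses no singular values, boundary theory of harmonic functions, ergodic theorem, continued fractions, Newton iteration or renormalization.

The general strategy is that of Buff and Chéritat. The device of taking the first good parameter to the right of a bad one is Avila's [A]. Lemma 2 is a power series version of Herman's idea of differentiating the conjugacy equation to recover the derivatives lost to small divisors; see [H] and [M, Chapter 6].

## 2. Linearizers

Write $D_s=\{|w|<s\}$. A *linearizer* of a germ $F(z)=\lambda z+O(z^2)$, with $|\lambda|=1$, is a formal power series $g(w)=w+a_2w^2+\cdots$ such that
$$F(g(w))=g(\lambda w).$$
Comparing coefficients expresses $(\lambda^n-\lambda)a_n$ in terms of $a_2,\dots,a_{n-1}$. So there is exactly one linearizer if $\lambda$ is not a root of unity. For irrational $\alpha$, let $g_\alpha(w)=\sum a_n(\alpha)w^n$ be the linearizer of $f_\alpha$.

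From now on $f$ is not a Möbius map. For $s>0$ put
$$E_s=\{\alpha\in\mathbb R:\ f_\alpha\text{ has a linearizer that converges and is injective on }D_s\}.$$
The following lemma is standard.

**Lemma 1.** *The set $E_s$ is closed and contains no rational number. On $E_s$, the map $\alpha\mapsto g_\alpha$ is continuous for locally uniform convergence in $D_s$.*

*Proof.* Suppose $\alpha=p/q\in E_s$. Then the iterate $f_\alpha^{\circ q}$ is the identity near $0$. The set $\Omega$ of points whose first $q$ iterates are finite is open and has countable complement, so it is connected. Hence $f_\alpha^{\circ q}$ is the identity on $\Omega$, and $f$ is injective on $\Omega$. Being an open map that is injective off a countable set, $f$ is injective on $\mathbb C$. So $f$ is a Möbius map, a contradiction.

Now let $\alpha_k\in E_s$ and $\alpha_k\to\alpha$. The univalent functions $w+O(w^2)$ on $D_s$ form a compact family, and every subsequential limit of $(g_{\alpha_k})$ is a linearizer of $f_\alpha$. Thus $\alpha\in E_s$. In particular $\alpha$ is irrational, so every such limit equals $g_\alpha$. ∎

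Let $R(\alpha)=\sup\{s:\alpha\in E_s\}$, with $\sup\emptyset=0$. By uniqueness of the linearizer, $E_s=\{\alpha: R(\alpha)\ge s\}$.

## 3. The rotation numbers $(p+\sqrt2)/q$

For a formal series $\varphi=\sum c_nw^n$, put $\|\varphi\|_s=\sum|c_n|s^n$. This norm is submultiplicative. Hence $\|e^\varphi\|_s\le e^{\|\varphi\|_s}$, and $\|\psi\circ\varphi\|_s\le\|\psi\|_t$ whenever $\varphi(0)=0$ and $\|\varphi\|_s\le t$.

**Lemma 2.** *Let $\beta=(p+\sqrt2)/q$, where $p$ and $q\ge1$ are integers, and let $F(z)=\lambda_\beta z+O(z^2)$ be holomorphic near $0$. Let $s>0$, $0<\varepsilon\le1$ and $t=se^\varepsilon$. If*
$$t\,\|F''/F'\|_t\le\varepsilon/q,$$
*then the linearizer $h$ of $F$ converges on $D_s$ and maps it injectively into $D_t$.*

*Proof.* Write $\lambda=\lambda_\beta$ and $N=F''/F'$. For $n\ge1$ let $m$ be the integer nearest to $n\sqrt2$. Then $0<m\le 2n$ and $m^2\neq2n^2$, so
$$q\,|\lambda^n-1|\ \ge\ |\lambda^{qn}-1|\ =\ 2|\sin(\pi n\sqrt2)|\ \ge\ 4|n\sqrt2-m|\ =\ \frac{4|2n^2-m^2|}{n\sqrt2+m}\ \ge\ \frac1n. \tag{1}$$

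Write $h'=e^u$, where $u=\sum_{n\ge1}u_nw^n$ is a formal series. Differentiating $h(\lambda w)=F(h(w))$ gives $\lambda e^{u(\lambda w)-u(w)}=F'(h(w))$. Taking the logarithmic derivative and multiplying by $w$, we get
$$\sum_{n\ge1}n(\lambda^n-1)\,u_nw^n=w\,h'(w)\,N(h(w)). \tag{2}$$

We show by induction on $k$ that $\sum_{n\le k}|u_n|s^n\le\varepsilon$. This is trivial for $k=0$. Assume it for $k-1$. Put $U=\sum_{n<k}u_nw^n$, and define $H$ by $H'=e^U$ and $H(0)=0$. Then
$$\|H\|_s\le\|wH'\|_s\le se^\varepsilon=t .$$
The series $H$ and $h$ agree up to and including degree $k$, and so do $wH'$ and $wh'$. Replacing $h$ by $H$ on the right of (2) therefore does not change the terms of degree at most $k$. By (1) and (2),
$$\sum_{n\le k}|u_n|s^n\ \le\ q\sum_{n\le k}n|\lambda^n-1|\,|u_n|s^n\ \le\ q\,\|wH'\|_s\,\|N\circ H\|_s\ \le\ q\,t\,\|N\|_t\ \le\ \varepsilon .$$
This completes the induction.

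Hence $u$ converges on $D_s$, and $|u|\le\varepsilon$ there. Since $|h'|\le e^\varepsilon$, we have $h(D_s)\subset D_t$. Since $\varepsilon<\pi/2$, we have $\operatorname{Re}h'>0$, and integrating along segments shows that $h$ is injective. ∎

**Lemma 3.** *If $R(\alpha)>s>0$, then $E_s$ meets $(\alpha-\delta,\alpha)$ for every $\delta>0$.*

*Proof.* Choose $\varepsilon\in(0,1]$ and $\rho$ such that $t:=se^\varepsilon<\rho<R(\alpha)$. Consider
$$F_\beta(z)=g_\alpha^{-1}\circ f_\beta\circ g_\alpha(z)=g_\alpha^{-1}\big(\lambda_{\beta-\alpha}\,g_\alpha(\lambda_\alpha z)\big)=\lambda_\beta z+O(z^2).$$
This is a holomorphic function of $(\beta,z)$ on a neighbourhood of $\{\alpha\}\times\overline{D_\rho}$ in $\mathbb C^2$, and $F_\alpha(z)=\lambda_\alpha z$. Hence $F_\beta''/F_\beta'=O(|\beta-\alpha|)$ uniformly on $\overline{D_\rho}$. By Cauchy's estimates, there is a constant $C$ such that
$$t\,\|F_\beta''/F_\beta'\|_t\le C|\beta-\alpha|$$
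for all $\beta$ near $\alpha$. Decreasing $\delta$, we may assume that this holds for $|\beta-\alpha|<\delta$, and that $C\delta\le\varepsilon$.

By Lemma 1, $\alpha$ is irrational, so its positive multiples are dense modulo $1$. Choose integers $p$ and $q\ge1$ with
$$0<q\alpha-p-\sqrt2<\delta .$$
Then $\beta=(p+\sqrt2)/q$ satisfies $0<\alpha-\beta<\delta/q$, and so $t\,\|F_\beta''/F_\beta'\|_t\le\varepsilon/q$. Lemma 2 gives an injective linearizer $h:D_s\to D_t$ of $F_\beta$. The composition $g_\alpha\circ h$ is an injective linearizer of $f_\beta$ on $D_s$, so $\beta\in E_s$. ∎

## 4. Proof of the Theorem

Let $I$ be a non-empty bounded open interval. We find a suitable $\alpha$ in $\overline I$.

**Step 1: a compact set of parameters with smooth invariant discs.** The interval $I$ contains a number $\alpha_0$ of the form $(p+\sqrt2)/q$. Lemma 2, applied to $F=f_{\alpha_0}$ with $\varepsilon=1$ and $s$ small, gives $R(\alpha_0)>0$. Fix any $r$ with $0<r<R(\alpha_0)$. Since $g_{\alpha_0}$ is univalent on a neighbourhood of $\overline{D_r}$, there is $c>0$ such that
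$$|g_{\alpha_0}(w)-g_{\alpha_0}(w')|\ge2c\,|w-w'|\qquad(w,w'\in\overline{D_r}).$$
For $\alpha\in E_r$ put
$$\Phi(\alpha)=\sum_{n\ge2}M_n\,|a_n(\alpha)-a_n(\alpha_0)|\in[0,\infty],\qquad M_n=n\,e^{\sqrt n}\,r^{n-1},$$
and let
$$A=\{\alpha\in I:\ R(\alpha)>r,\ \Phi(\alpha)<c\},\qquad K=\overline A .$$
The set $K$ is compact and contains $\alpha_0$. By Lemma 1, $K\subset E_r$ and each partial sum of $\Phi$ is continuous on $E_r$. Hence $\Phi\le c$ on $K$.

Let $\alpha\in K$. Since $e^{\sqrt n}$ grows faster than any power of $n$, the series $g_\alpha-g_{\alpha_0}$ and all its derivatives converge uniformly on $\overline{D_r}$. Its first derivative is bounded there by $c$. Thus $g_\alpha$ is $C^\infty$ on $\overline{D_r}$ and satisfies
$$|g_\alpha(w)-g_\alpha(w')|\ge c\,|w-w'|\qquad(w,w'\in\overline{D_r}).$$
So $g_\alpha$ is injective on $\overline{D_r}$ with non-vanishing derivative, and $g_\alpha(D_r)$ is bounded by a $C^\infty$ Jordan curve.

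**Step 2: some $\alpha\in K$ has $R(\alpha)=r$.** For every $s>r$, the function $\Phi$ is finite and continuous on $E_s$. Indeed, if $r<\rho<\min(s,R(\alpha_0))$, then $\sum M_n\rho^{-n}<\infty$, and Cauchy's estimates give
$$|\Phi(\alpha)-\Phi(\alpha')|\le\max_{|w|=\rho}|g_\alpha(w)-g_{\alpha'}(w)|\ \sum_{n\ge2}M_n\rho^{-n}\qquad(\alpha,\alpha'\in E_s).$$
Continuity now follows from Lemma 1.

We claim that for every $t>r$, the relatively open set $K\setminus E_t$ is dense in $K$. Let $\alpha\in A$, and choose $s$ with $r<s<\min(t,R(\alpha))$. If $x<\alpha$ is a rational number close enough to $\alpha$, the continuity of $\Phi$ on $E_s$ gives
$$E_s\cap[x,\alpha]\subset A .$$
The set on the left is compact, and it contains $\alpha$ but not $x$. Let $\alpha'>x$ be its least element. Then $E_s$ does not meet $(x,\alpha')$, so Lemma 3 forces $R(\alpha')=s<t$. Thus $\alpha'\in A\setminus E_t$. Since $x$ can be taken arbitrarily close to $\alpha$, and $A$ is dense in $K$, the claim follows.

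By Baire's theorem, some $\alpha\in K$ lies in none of the sets $E_{r+1/j}$, $j\ge1$. For this $\alpha$ we have $R(\alpha)=r$.

**Step 3: for this $\alpha$, the Siegel disc is $g_\alpha(D_r)$.** The Siegel disc is the image of a disc $D_\rho$, with $r\le\rho\le\infty$, under an injective continuation of $g_\alpha$. We allow this continuation to be meromorphic, since a Siegel disc of a rational map may contain $\infty$. Suppose $\rho>r$. By Step 1 the continuation is bounded on $D_r$, so it has no pole in a slightly larger disc. Then $R(\alpha)>r$, a contradiction.

Hence the Siegel disc is $g_\alpha(D_r)$, which by Step 1 is bounded by a $C^\infty$ Jordan curve. Since $\alpha\in\overline I$ and $I$ was arbitrary, the Theorem is proved. ∎

## 5. Remarks

**1. Prescribed radius and quasi-analytic boundaries.** The proofs in [A] and [G] give more than smoothness, and so does this one. In Section 4 we may start from any $\alpha_0\in I$ with $R(\alpha_0)>0$ and any $r\in(0,R(\alpha_0))$. The resulting Siegel disc has conformal radius exactly $r$.

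Moreover, let $B$ be a Banach space of holomorphic functions on $D_r$ whose norm dominates the supremum norm. Suppose that for every $s>r$, restriction maps the holomorphic functions on $D_s$ continuously into $B$. The quasi-analytic class used in [G] is an example. Then $\limsup\|w^n\|_B^{1/n}\le r$, so the proof is unchanged if we replace $M_n$ by $M_n+\|w^n\|_B$. It now also gives $g_\alpha\in B$ and $\|g_\alpha-g_{\alpha_0}\|_B\le c$, with $c$ as small as we wish.

**2. Möbius maps.** One could regard $f(z)=z/(1-bz)$, $b\ne0$, as defined on $\mathbb C$ only, and count $-1/b$ as an asymptotic value. Under that convention this case of Geyer's statement is trivial. For every irrational $\alpha$, the map $f_\alpha$ is an elliptic Möbius map with two finite fixed points, and its largest rotation domain in $\mathbb C$ around $0$ is a half-plane.
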